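\documentclass[11pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{}[theorem]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\GF}{\operatorname{GF}}
\newcommand{\F}{\mathbb{F}}

\title[Removable circuits]{Removable circuits in matroids of large cogirth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A circuit of a connected matroid is removable if deleting it leaves a connected matroid.
The cogirth of a matroid is the size of a smallest cocircuit.
Goddyn and Jackson asked whether every connected binary matroid of sufficiently large cogirth has a removable circuit.
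We show that the answer is no, and we find the density at which it changes to yes.
Every connected rank-$r$ matroid with at least $(2+\varepsilon)r$ elements and sufficiently large cogirth has a removable circuit.
On the other hand, over every field there are matroids with at least $(2-\varepsilon)r$ elements and no removable circuit, whose cogirth and connectivity are proportional to their size.
We also show that, over a finite field, large cogirth is enough by itself when a fixed cographic matroid is excluded as a minor.
\end{abstract}

\maketitle

\section{Introduction}

Mader \cite{Mader} and Jackson \cite{Jackson} proved that a simple $2$-connected graph with minimum degree at least four has a cycle whose edges can be deleted without destroying $2$-connectivity.
This article is concerned with how much of their theorem survives for matroids.
A circuit $C$ of the connected matroid $M$ is \emph{removable} if $M\backslash C$ is connected.
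The role of the minimum degree is played by the \emph{cogirth}, which is the smallest size of a cocircuit.
(Whenever we speak of cogirth we assume that the rank is positive.)

Goddyn, van den Heuvel, and McGuinness \cite{GHM} showed that the graph theorem remains true when parallel edges are allowed, so long as the Petersen graph is not a minor.
Its natural dual is false, as is shown by Lemos and Oxley \cite{LO}, so cogirth four does not force a removable circuit in a cographic matroid.
Raising the cogirth by one repairs this.
Goddyn and Jackson \cite{GJ} proved that a connected binary matroid with cogirth at least five has a removable circuit, provided it does not have both $F_{7}$ and $F_{7}^{*}$ as minors.

No such theorem can hold for all matroids.
The uniform matroid $U_{k,2k}$ has cogirth $k+1$, and deleting any circuit leaves $k-1$ coloops.
But these familiar examples require ever larger fields.
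Goddyn and Jackson therefore raised the following question (see also the survey \cite{OxleySurvey}).
\begin{quote}
Is there an integer $t$ such that every connected binary matroid with cogirth at least $t$ has a removable circuit?
\end{quote}
As far as we know, this question has remained open.
Our first theorem gives a negative answer, over every field.
The answer is still negative if we let the cogirth and the connectivity grow linearly with the number of elements.

\begin{theorem}
\label{negative}
Let $\F$ be a field and let $\varepsilon>0$.
There is a constant $\gamma>0$ such that, for infinitely many $n$, some $n$-element $\F$-representable matroid $M$ has the following properties:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $M$ is $\lfloor\gamma n\rfloor$-connected and has cogirth at least $\gamma n$,
\item $n\geq(2-\varepsilon)r(M)$, and
\item $M$ has no removable circuit.
\end{enumerate}
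\end{theorem}

Our examples come from \emph{round} matroids, in which every cocircuit is spanning.
A simple graphic matroid is round only when it is the cycle matroid of a clique, so round graphic matroids are full of triangles.
In contrast, a round binary matroid can have arbitrarily large girth, and its dual then answers the question.
In Section \ref{ROUND} we use this observation to exhibit a binary matroid with $31$ elements, cogirth five, and no removable circuit.
Duals of round binary matroids are too sparse to satisfy (ii) when $\varepsilon$ is small.
So in Section \ref{DENSE} we prove Theorem \ref{negative} by building a much larger matroid around a round restriction, in such a way that every cocircuit comes close to spanning that restriction.

Condition (ii) matters because density does force removable circuits.
Lemos and Oxley \cite{LO} proved that a connected matroid with rank $r\geq 2$ and at least $3r$ elements has one.
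The graphs $K_{3,m}$ show that the constant three cannot be improved in general.
In Section \ref{SPANNING} we show that it can be improved when the cogirth is large.

\begin{theorem}
\label{positive}
Let $t\geq 2$ be an integer and let $M$ be a connected matroid with $n$ elements and cogirth at least $t$.
If
\[
2r(M)<\left(1-\frac{2+\ln t}{t}\right)n,
\]
then $M$ has a circuit $C$ such that $M\backslash C$ is connected and $r(M\backslash C)=r(M)$.
\end{theorem}

Each of these theorems shows that the constant two in the other is best possible.
Let $d_{\F}(t)$ be the supremum of $|E(M)|/r(M)$, taken over the connected $\F$-representable matroids that have cogirth at least $t$ and no removable circuit.
Theorem \ref{negative} says that $d_{\F}(t)\geq 2$ for every $t$, and Theorem \ref{positive} supplies an upper bound.

\begin{corollary}
\label{threshold}
For every field $\F$ we have $2\leq d_{\F}(t)\leq 2+O(\ln t/t)$.
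In particular, $d_{\F}(t)$ tends to two as $t$ tends to infinity.
\end{corollary}

In Section \ref{MINORS} we return to excluded minors, and find new classes in which no assumption about density is needed.

\begin{theorem}
\label{cographic}
Let $q$ be a prime power and let $h\geq 3$ be an integer.
There is an integer $t$ such that every connected $\GF(q)$-representable matroid with cogirth at least $t$ and no $M^{*}(K_{h})$-minor has a removable circuit.
\end{theorem}

Any matroid terminology that we leave undefined can be found in \cite{Oxley}.

\section{Preliminaries}

\subsection{Connectivity}

Let $M$ be a matroid with ground set $E$.
If $A\subseteq E$, then $\lambda(A)$ stands for $r(A)+r(E-A)-r(M)$.
A \emph{$j$-separation} is a partition $(A,B)$ of $E$ such that $|A|,|B|\geq j$ and $\lambda(A)<j$.
The matroid is \emph{$t$-connected} if it has no $j$-separation with $j<t$.
This property is preserved by duality.
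When the elements of $M$ are vectors we write $\langle A\rangle$ for the linear span of $A$.
In this case $\lambda(A)$ is the dimension of $\langle A\rangle\cap\langle E-A\rangle$.

The \emph{girth} of a matroid is the smallest size of a circuit, so the girth of $N$ is the cogirth of $N^{*}$.
We will construct the duals of our examples, and then apply the next result.

\begin{proposition}
\label{not-closed}
Let $N$ be a connected matroid with rank at least three.
If no cocircuit of $N$ is a flat, then $N^{*}$ has no removable circuit.
\end{proposition}

\begin{proof}
Let $C$ be a circuit of $N^{*}$, and hence a cocircuit of $N$.
An element of $\cl_{N}(C)-C$ is a loop of $N/C$.
The ground set of $N/C$ is a hyperplane of $N$, so it has at least two elements.
Therefore $N/C$ is disconnected, and so is its dual, $N^{*}\backslash C$.
\end{proof}

Now let $M$ be loopless and let $B$ be a basis.
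For $y\in E-B$, let $B_{y}$ be the subset of $B$ such that $B_{y}\cup y$ is a circuit.
For $y\in B$, let $B_{y}$ be $\{y\}$.
Note that for each $b\in B$, the set $\{y\in E\colon b\in B_{y}\}$ is the cocircuit $E-\cl(B-b)$.
If $B\subseteq S\subseteq E$, then $H(S)$ denotes the hypergraph with vertex set $B$ and edges $B_{y}$, where $y$ ranges over $S$.
The following is the usual description of connectivity in terms of fundamental circuits \cite[Section 4.3]{Oxley}.

\begin{proposition}
\label{fundamental}
The matroid $M|S$ is connected if and only if the hypergraph $H(S)$ is connected.
\end{proposition}

\subsection{Vectors of small weight}

Let $\F$ be the field with $q$ elements.
The \emph{weight} of a vector in $\F^{m}$ is its number of non-zero entries.
For $0<\eta<1$ we define
\[
\beta(\eta)=\eta\log_{q}(eq/\eta).
\]
Observe that $\beta(\eta)\geq\eta$, and that $\beta(\eta)$ tends to zero with $\eta$.
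The second statement below is a form of the Gilbert--Varshamov bound.

\begin{proposition}
\label{GV}
At most $q^{\beta(\eta)m}$ vectors of $\F^{m}$ have weight at most $\eta m$.
There is a subspace of $\F^{m}$ with dimension at least $(1-\beta(\eta))m$ in which every non-zero vector has weight greater than $\eta m$.
\end{proposition}

\begin{proof}
Let $L$ be the set of vectors with weight at most $\eta m$.
Since
\[
\eta^{\eta m}\sum_{j\leq\eta m}\binom{m}{j}\leq(1+\eta)^{m}\leq e^{\eta m},
\]
we have $|L|\leq(eq/\eta)^{\eta m}=q^{\beta(\eta)m}$.
Let $D$ be a subspace that is maximal subject to $D\cap L=\{0\}$.
Because $L$ is closed under scalar multiplication, the maximality of $D$ implies that $D+L=\F^{m}$.
Thus $|D|\,|L|\geq q^{m}$, as required.
\end{proof}

\section{Round matroids}
\label{ROUND}

A matroid is \emph{round} if, in every partition of the ground set into two parts, at least one part is spanning.
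This is equivalent to the definition in the introduction, and also to the statement that no two cocircuits are disjoint.

\begin{proposition}
\label{round}
Let $t\geq 2$ be an integer and let $N$ be a round matroid with rank at least three and girth at least $t$.
Then $N^{*}$ is $t$-connected, has cogirth at least $t$, and has no removable circuit.
\end{proposition}

\begin{proof}
Let $(A,B)$ be a partition of $E(N)$.
We can assume that $B$ is spanning, so that $\lambda(A)=r(A)\geq\min\{|A|,t-1\}$.
Hence $N$ and $N^{*}$ are $t$-connected.
Each cocircuit of $N$ is spanning, and its complement is non-empty, so it is not a flat.
Now we apply Proposition \ref{not-closed}.
\end{proof}

The column matroid of a matrix is round precisely when any two non-zero vectors in the row space have intersecting supports.
In coding theory such a row space is called an \emph{intersecting code}.
Random codes of low rate are known to be intersecting \cite{CL}, and so are the duals of long BCH codes \cite{CZ}.

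For a concrete example, we regard $\GF(32)$ as a vector space over $\GF(2)$, and we let $N$ be the binary matroid represented by the $31$ vectors $(x,x^{3})$, where $x\ne 0$.
These are the columns of a parity-check matrix for the double-error-correcting BCH code of length $31$.
So $N$ has rank ten and girth five, and each non-zero vector in the row space has weight $12$, $16$, or $20$ \cite[Chapter 15]{MS}.
Two such vectors with disjoint supports would have a sum of weight at least $24$.
Therefore $N$ is round, and $N^{*}$ is a $5$-connected binary matroid with cogirth five and no removable circuit.
This shows that the hypothesis on minors cannot be dropped from the theorem of Goddyn and Jackson.

Roundness alone will not prove Theorem \ref{negative}.
If $N$ is a round binary matroid with $n$ elements and rank $k$, then every cocircuit has at least $k$ elements.
The Griesmer bound \cite[Chapter 17]{MS} gives
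\[
n\geq\sum_{i=0}^{k-1}\left\lceil\frac{k}{2^{i}}\right\rceil=3k-O(\log k).
\]
So $n/r(N^{*})$ is at most $3/2+o(1)$ as $k$ grows.

\section{Dense matroids with no removable circuit}
\label{DENSE}

Until we come to the proof of Theorem \ref{negative}, we let $\F$ be the field with $q$ elements.
Our strategy is as follows.
We start with a matroid that has few more elements than its rank, but in which every cocircuit is large.
We double each element, so that every cocircuit contains many parallel pairs.
Next we destroy all the short circuits by adding coordinates from a small auxiliary space, $W$.
Each former parallel pair now spans a point of $W$, and so each cocircuit spans most of $W$.
Finally, we place in $W$ a round matroid that meets every large subspace.
The next definition lists what we need from the vectors in $W$.

\begin{definition}
\label{scattered}
Let $t$ and $K$ be integers with $t,K\geq 2$, and let $d$ be a positive real number.
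Let $W$ be a vector space over $\F$ with finite dimension at least $t+K$.
A list
\[
a_{1},\ldots,a_{m},\ b_{1},\ldots,b_{m},\ g_{1},\ldots,g_{s}
\]
of vectors in $W$ is \emph{$(t,K,d)$-scattered} if the following conditions hold:
\begin{enumerate}[label=\textup{(\roman*)}]
\item any sublist with fewer than $t$ terms is linearly independent,
\item every affine subspace of $W$ with codimension $K$ contains some $g_{j}$, and
\item every linear subspace of $W$ with codimension $K$ contains $a_{i}-b_{i}$ for at most $d$ values of $i$.
\end{enumerate}
\end{definition}

Note that (ii) then holds for affine subspaces of smaller codimension too.

\begin{lemma}
\label{construction}
Assume that $W$ contains a $(t,K,d)$-scattered list as in \textup{Definition \ref{scattered}}.
Let $D$ be a subspace of $\F^{m}$ in which every non-zero vector has weight greater than $d$.
Then there is a $t$-connected $\F$-representable matroid $N$ with $2m+s$ elements, rank $\dim D+\dim W$, and no circuit of size less than $t$, such that no cocircuit of $N$ is a flat.
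\end{lemma}

\begin{proof}
Let $D^{*}$ be the space of linear functionals on $D$, and let $\pi_{i}\in D^{*}$ take each vector to its $i$th entry.
Let $V$ be $D^{*}\oplus W$.
We regard $W$ as a subspace of $V$.
We define $N$ to be the matroid with elements $x_{i}$, $y_{i}$ (for $1\leq i\leq m$) and $z_{j}$ (for $1\leq j\leq s$), represented in $V$ by
\[
x_{i}=(\pi_{i},a_{i}),\qquad y_{i}=(\pi_{i},b_{i}),\qquad z_{j}=(0,g_{j}).
\]
Let $Z$ be $\{z_{1},\ldots,z_{s}\}$.
A linear dependency amongst elements of $N$ projects to a dependency amongst the corresponding terms of the list.
So condition (i) implies that $N$ has no circuit of size less than $t$.

\begin{claim}
\label{core}
Whenever $Z$ is partitioned into two parts, one of the parts spans $W$.
\end{claim}

\begin{proof}
Otherwise there are non-zero linear functionals $f$ and $f'$ on $W$ such that each $g_{j}$ is in the kernel of at least one of them.
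If $f$ and $f'$ are linearly independent, then consider the affine subspace on which both take the value one.
If they are dependent, then consider the affine subspace on which $f$ takes the value one.
In either case we have an affine subspace with codimension at most two that contains no $g_{j}$, and this contradicts (ii).
\end{proof}

In particular, $Z$ spans $W$.
The functionals $\pi_{i}$ span $D^{*}$, so the elements of $N$ span $V$, and $r(N)=\dim D+\dim W$.

\begin{claim}
\label{cocircuit}
Let $C$ be a cocircuit of $N$.
Then $\langle C\rangle\cap W$ has codimension less than $K$ in $W$, and some element of $Z$ is in $\cl(C)-C$.
\end{claim}

\begin{proof}
Let $U$ be $\langle C\rangle\cap W$.
There is a non-zero linear functional on $V$ such that $C$ is the set of elements on which it does not vanish.
This functional has the form $(\pi,u)\mapsto\pi(c)+f(u)$, where $c$ is in $D$ and $f$ is a linear functional on $W$.

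First assume that $f\ne 0$.
Then $Z-C$ consists of the elements $z_{j}$ such that $f(g_{j})=0$.
This set does not span $W$, so \ref{core} implies that $Z\cap C$ does.
Thus $U=W$ and $Z\subseteq\cl(C)$.
Moreover, $Z-C$ is non-empty, as we see by applying (ii) to the kernel of $f$.

Now assume that $f=0$, so that $c\ne 0$.
In this case $C$ is disjoint from $Z$, and consists of the pairs $\{x_{i},y_{i}\}$ such that $\pi_{i}(c)\ne 0$.
There are more than $d$ of these pairs.
For each of them, $U$ contains $x_{i}-y_{i}=(0,a_{i}-b_{i})$.
By (iii), no linear subspace of $W$ with codimension $K$ contains $U$.
So $U$ has codimension less than $K$, and now (ii) says that it contains some $g_{j}$.
The element $z_{j}$ is in $\cl(C)-C$.
\end{proof}

It follows that no cocircuit is a flat, and it remains to check that $N$ is $t$-connected.
Let $(A,B)$ be a partition of $E(N)$.
By \ref{core} we can assume that $\langle B\rangle$ contains $W$.
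If $B$ is spanning, then $\lambda(A)=r(A)\geq\min\{|A|,t-1\}$.
If $B$ is not spanning, then $A$ contains a cocircuit, and \ref{cocircuit} gives
\[
\lambda(A)\geq\dim(\langle A\rangle\cap W)>\dim W-K\geq t.
\]
In neither case is $(A,B)$ a $j$-separation with $j<t$.
\end{proof}

Next we show that a random list is scattered.

\begin{lemma}
\label{random}
Let $\eta$ be a real number with $0<\eta<1$ and let $\mu$ be a positive integer.
There are integers $K\geq 2$ and $\alpha\geq 1$, and a constant $\gamma>0$, such that the following holds for every sufficiently large integer $w$.
If $s=\alpha w$, $m=\mu s$, and $n=2m+s$, then $\F^{w}$ contains a $(\lceil\gamma n\rceil,K,\eta m)$-scattered list $a_{1},\ldots,a_{m},b_{1},\ldots,b_{m},g_{1},\ldots,g_{s}$.
\end{lemma}

\begin{proof}
Let $K$ be $\lceil 2/\eta\rceil$ and let $\alpha$ be $3Kq^{K+1}$.
Choose $\gamma\in(0,1)$ so that $\beta(\gamma)(2\mu+1)\alpha\leq 1/2$.
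This means that
\[
\gamma n\leq\beta(\gamma)n\leq w/2.
\]
Set $t=\lceil\gamma n\rceil$.
When $w$ is large we have $t\geq 2$ and $w\geq t+K$.
We choose the $n$ terms of the list independently and uniformly at random from $\F^{w}$, and we bound the probability that each condition in Definition \ref{scattered} fails.

If (i) fails, then some non-trivial linear combination of at most $\gamma n$ terms is zero.
There are at most $q^{\beta(\gamma)n}\leq q^{w/2}$ such combinations, by Proposition \ref{GV}, and each is zero with probability $q^{-w}$.
So (i) fails with probability at most $q^{-w/2}$.

There are at most $q^{K(w+1)}$ affine subspaces with codimension $K$.
The probability that a given one contains no $g_{j}$ is
\[
(1-q^{-K})^{s}\leq\exp(-sq^{-K})=\exp(-3Kqw)\leq q^{-3Kw}.
\]
So (ii) fails with probability at most $q^{K-2Kw}$.

There are at most $q^{Kw}$ linear subspaces with codimension $K$.
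The differences $a_{i}-b_{i}$ are independent and uniformly distributed.
Hence the probability that a given subspace contains more than $\eta m$ of them is at most
\[
2^{m}q^{-K\eta m}\leq 2^{m}q^{-2m}\leq q^{-m}.
\]
As $m\geq s\geq 3Kw$, condition (iii) fails with probability at most $q^{-2Kw}$.

All three bounds tend to zero as $w$ grows, and the lemma follows.
\end{proof}

\begin{proof}[Proof of \textup{Theorem \ref{negative}}]
If $\F$ is infinite, then $U_{k,2k}$ is $\F$-representable for every $k$.
It is round and self-dual, with girth $k+1$.
So Proposition \ref{round} shows that the theorem holds with $\gamma=1/2$.

Now let $\F$ be finite.
Choose $\eta\in(0,1)$ and a positive integer $\mu$ so that
\[
\frac{2}{1+\beta(\eta)+1/\mu}\geq 2-\varepsilon.
\]
Let $K$, $\alpha$, and $\gamma$ be provided by Lemma \ref{random}.
Let $w$ be any sufficiently large integer, and define $s$, $m$, and $n$ as in that lemma.
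By Proposition \ref{GV}, there is a subspace $D$ of $\F^{m}$ with dimension at least $(1-\beta(\eta))m$ whose non-zero vectors have weight greater than $\eta m$.
We apply Lemma \ref{construction} with $W=\F^{w}$, $t=\lceil\gamma n\rceil$, and $d=\eta m$, and we let $M$ be the dual of the resulting matroid $N$.

Since $r(N)\leq m+w<n$, the rank of $M$ is positive.
Furthermore, $M$ is $t$-connected and has cogirth at least $t$.
It has no removable circuit, by Proposition \ref{not-closed}.
Finally,
\[
r(M)=2m+s-\dim D-w\leq(1+\beta(\eta)+1/\mu)m.
\]
Because $n\geq 2m$, it follows that $n\geq(2-\varepsilon)r(M)$.
\end{proof}

\section{Small connected spanning sets}
\label{SPANNING}

To find a removable circuit it is enough to find a connected spanning set with a dependent complement.
This is also the approach of Lemos and Oxley \cite{LO}.
We will show that when the cogirth is large, a basis can be made connected by adding a small fraction of the elements.
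The proof is modelled on the standard analysis of the greedy algorithm for covering problems (see \cite{Lovasz}).

\begin{lemma}
\label{spanning}
Let $t\geq 2$ be an integer and let $M$ be a connected matroid with $n$ elements and cogirth at least $t$.
Every basis $B$ of $M$ is contained in a set $S$ such that $M|S$ is connected and
\[
|S-B|\leq\frac{2+\ln t}{t}\,n.
\]
\end{lemma}

\begin{proof}
Note that $n\geq t\geq 2$, so $M$ is loopless.
We construct sets $S_{0}\subseteq S_{1}\subseteq\cdots$, starting with $S_{0}=B$.
Let $c_{j}$ be the number of components of $H(S_{j})$, so that $c_{0}=r(M)\leq n$.

Assume that $S_{j}$ has been chosen.
For each $y\in E(M)$, let $\nu(y)$ be the number of components of $H(S_{j})$ that meet $B_{y}$.
Every component contains some $b\in B$, and the elements $y$ such that $b\in B_{y}$ form a cocircuit.
Thus every component meets $B_{y}$ for at least $t$ choices of $y$, and
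\[
\sum_{y\in E(M)}\nu(y)\geq tc_{j}.
\]
We choose $y$ with $\nu(y)\geq tc_{j}/n$ and let $S_{j+1}$ be $S_{j}\cup y$.
(It may be that $y$ is already in $S_{j}$, in which case $\nu(y)=1$.)
Now $c_{j+1}=c_{j}-\nu(y)+1$, and therefore
\[
c_{j+1}-\frac{n}{t}\leq\left(1-\frac{t}{n}\right)\left(c_{j}-\frac{n}{t}\right).
\]
As $1-t/n$ is non-negative, induction shows that $c_{j}\leq n/t+ne^{-jt/n}$ for every $j$.

Let $\ell$ be $\lceil(n/t)\ln t\rceil$, so that $c_{\ell}\leq 2n/t$.
Proposition \ref{fundamental} tells us that $H(E(M))$ is connected.
So if $S\supseteq B$ and $H(S)$ has more than one component, then some $B_{y}$ meets at least two of them.
Hence we can add at most $c_{\ell}-1$ elements to $S_{\ell}$ and obtain a set $S$ such that $H(S)$ is connected.
Now $M|S$ is connected and
\[
|S-B|\leq\ell+c_{\ell}-1\leq\frac{n}{t}\ln t+\frac{2n}{t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \textup{Theorem \ref{positive}}]
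Let $B$ be a basis and let $S$ be the set provided by Lemma \ref{spanning}.
Then
\[
|E(M)-S|\geq\left(1-\frac{2+\ln t}{t}\right)n-r(M)>r(M),
\]
so $E(M)-S$ contains a circuit, $C$.
Since $E(M)-C$ contains $B$, we have $r(M\backslash C)=r(M)$.
The hypergraph $H(E(M)-C)$ is obtained by adding edges to the connected hypergraph $H(S)$.
Therefore $M\backslash C$ is connected, by Proposition \ref{fundamental}.
\end{proof}

Some error term is needed in Theorem \ref{positive}.
When $t\geq 4$, the matroid $U_{t-2,2t-3}$ has cogirth $t$ and no removable circuit.
So $d_{\F}(t)\geq 2+1/(t-2)$ whenever $\F$ is infinite.
We do not know whether the logarithm in Corollary \ref{threshold} can be removed.

\section{Excluding a cographic matroid}
\label{MINORS}

We will deduce Theorem \ref{cographic} from Theorem \ref{positive} by showing that, in the absence of an $M^{*}(K_{h})$-minor, large cogirth forces large density.
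This step follows the method of Davies, Hatzel, Knauer, McCarty, and Ueckerdt \cite{DHKMU}, who combine the next two results.
The first is due to Geelen and Whittle \cite{GW}.

\begin{theorem}
\label{linear}
Let $q$ be a prime power and let $h\geq 3$ be an integer.
There is a positive integer $\kappa$ such that every simple $\GF(q)$-representable matroid $N$ with no $M(K_{h})$-minor has at most $\kappa\, r(N)$ elements.
\end{theorem}

The second is Haussler's packing lemma \cite{Haussler}, in the form used in \cite[Lemma 3]{DHKMU}.

\begin{lemma}
\label{packing}
For every $c\geq 1$ there is a constant $c'$ with the following property.
Let $\mathcal{S}$ be a family of subsets of the finite set $X$ such that $|\{S\cap Y\colon S\in\mathcal{S}\}|\leq c|Y|$ for every non-empty $Y\subseteq X$.
Let $\delta$ be an integer with $1\leq\delta\leq|X|$.
If the symmetric difference of any two distinct members of $\mathcal{S}$ has at least $\delta$ elements, then $|\mathcal{S}|\leq c'|X|/\delta$.
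\end{lemma}

\begin{proof}[Proof of \textup{Theorem \ref{cographic}}]
Let $\kappa$ be given by Theorem \ref{linear}, and let $c'$ be given by Lemma \ref{packing} when $c=q\kappa$.
Choose $t\geq 3$ so that
\[
\frac{c'q}{t-2}<\frac{1}{4}\qquad\text{and}\qquad\frac{2+\ln t}{t}\leq\frac{1}{2}.
\]
Let $M$ satisfy the hypotheses of the theorem, and assume that it has $n$ elements and rank $r$.
Set $k=n-r$.
Then $N=M^{*}$ has girth at least $t$ and has no $M(K_{h})$-minor.
It has a circuit, since $r>0$, and so $k\geq t-1$.
We represent $N$ over $\GF(q)$ by a matrix $[I_{k}\,|\,A]$, where $A$ has $r$ columns.

Let $X$ be $\{1,\ldots,k\}\times(\GF(q)-\{0\})$.
For each column $a$ of $A$ we define
\[
S_{a}=\{(i,a_{i})\colon a_{i}\ne 0\}\subseteq X.
\]
Any two columns of $A$ differ in at least $t-2$ rows, because they form a dependent set together with the columns of $I_{k}$ corresponding to those rows.
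So the sets $S_{a}$ are distinct, and their pairwise symmetric differences have at least $t-2$ elements.

Let $Y$ be a non-empty subset of $X$, and let $J$ be the set of first coordinates of members of $Y$.
The intersection $S_{a}\cap Y$ is determined by the entries of $a$ in the rows from $J$.
These rows of $[I_{k}\,|\,A]$ represent a contraction of $N$, along with some loops, and this matroid has rank $|J|\leq|Y|$.
By Theorem \ref{linear} it has at most $\kappa|Y|$ rank-one flats.
So the number of distinct sets $S_{a}\cap Y$ is at most $1+(q-1)\kappa|Y|\leq q\kappa|Y|$.

Now Lemma \ref{packing} applies with $\delta=t-2$, and gives
\[
r\leq\frac{c'(q-1)k}{t-2}<\frac{n}{4}.
\]
Thus $M$ satisfies the hypothesis of Theorem \ref{positive}, and has a removable circuit.
\end{proof}

Large cogirth therefore forces a removable circuit in any minor-closed class of binary matroids that omits a cographic matroid.
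By \cite{GJ}, it also does so in any such class that omits $F_{7}$ or $F_{7}^{*}$.
Theorem \ref{negative} shows that it does not do so in the class of all binary matroids.
We do not know whether this is the only minor-closed class of binary matroids in which it fails.

\end{document}
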